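\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{citedprop}{Proposition}
\renewcommand{\thecitedprop}{\Alph{citedprop}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\HL}{\mathcal M}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Multilinear operators generated by measures with Fourier decay]{Multilinear singular integral and maximal operators generated by measures with Fourier decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A compactly supported measure whose Fourier transform has any power decay generates, by dyadic dilation, a bounded maximal operator and, if its mean vanishes, a bounded singular integral operator. We show that this principle of Duoandikoetxea and Rubio de Francia fails for multilinear operators, and we find the order of decay that is needed instead. For every $a<(m-1)n/2$ there is an integrable kernel on $\R^{mn}$ with Fourier decay of order $a$ whose $m$-linear operators are unbounded for all H\"older exponents. This threshold is optimal. In the bilinear case we determine, for every $a>n/2$, the range of boundedness up to its boundary. We also show that, for sequences of positive measures transversal to the diagonal, the same threshold governs the maximal estimates below $L^1$.
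\end{abstract}

\maketitle

\section{Introduction}

The $m$-linear averages associated with a finite complex measure $\sigma$ on $\R^{mn}$ are the operators
\begin{equation*}
A_k[\sigma](f_1,\dots,f_m)(x)=\int_{\R^{mn}} f_1(x-2^ky_1)\cdots f_m(x-2^ky_m)\,d\sigma(y),\quad x\in\R^n,\ k\in\Z.
\end{equation*}
A sequence $(\sigma_k)_{k\in\Z}$ of measures supported in the closed unit ball gives rise to a singular integral operator and a maximal operator,
\begin{equation}\label{E:operators}
T=\sum_{k\in\Z}A_k[\sigma_k],\qquad M(f_1,\dots,f_m)=\sup_{k\in\Z}\big|A_k[\sigma_k](f_1,\dots,f_m)\big|.
\end{equation}
We write $T_\sigma$ and $M_\sigma$ when $\sigma_k=\sigma$ for all $k$. Our standing assumption is that, for some $a>0$,
\begin{equation}\label{E:decay}
\sup_k\|\sigma_k\|_{(a)}<\infty,\quad\text{where}\quad \|\sigma\|_{(a)}=|\sigma|(\R^{mn})+\sup_{\xi}|\xi|^a|\wh\sigma(\xi)|.
\end{equation}
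Whenever $T$ is considered, we also require $\wh\sigma_k(0)=0$. Then $\sum_k|\wh\sigma_k(2^k\xi)|$ is bounded, and the series in~\eqref{E:operators} converges absolutely for Schwartz inputs.

If $m=1$, then $T$ and $M$ are bounded on $L^p(\R^n)$ for all $1<p<\infty$, however small $a$ is. This follows by the method of Duoandikoetxea and Rubio de Francia~\cite{DR}, which treats rough homogeneous kernels, lacunary spherical means and many other operators in a unified way. In this article we ask whether the same principle holds for $m\ge2$.

Its main applications do have bilinear versions. Rough bilinear singular integrals were bounded in~\cite{GHH18}, see also~\cite{DS,HLS}, and lacunary bilinear spherical maximal operators in~\cite{CZ,BF,CLS}. Each of these proofs uses more than an arbitrary power decay: an $L^q$ density with $q>1$, a large decay exponent, or a smoothing inequality for a particular curve. Under~\eqref{E:decay} alone, the available results come from the theory of multipliers of limited decay~\cite{GHS,GHH21,GHHP}. In particular, it follows from~\cite{GHHP} that $M_\sigma$ maps $L^2(\R^n)\times\dots\times L^2(\R^n)$ into $L^{2/m}(\R^n)$ if
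\begin{equation}\label{E:threshold}
a>\frac{(m-1)n}{2}.
\end{equation}
For general bilinear multipliers, decay of order $n/2$ is needed already at a single scale~\cite{MT}. That obstruction disappears for finite measures, because each $A_k[\sigma]$ is bounded in the Banach range of exponents by Minkowski's inequality. To our knowledge, it has been open whether~\eqref{E:threshold} can be relaxed for finite measures, perhaps all the way to $a>0$. Our main result shows that the threshold cannot be lowered.

\begin{theorem}\label{T:main}
Let $m\ge2$, $n\ge1$ and $0<a<(m-1)n/2$. There exists a real function $\sigma\in L^1(\R^{mn})$, supported in the unit ball, with $\int\sigma=0$ and $\|\sigma\|_{(a)}<\infty$, such that neither $T_\sigma$ nor $M_\sigma$ is bounded from $L^{p_1}(\R^n)\times\dots\times L^{p_m}(\R^n)$ to $L^{p,\infty}(\R^n)$ for any $1\le p_1,\dots,p_m\le\infty$ with $1/p=1/p_1+\dots+1/p_m>0$.
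\end{theorem}

We next describe what happens above the threshold when $m=2$. Below $L^1$, the answer depends on how the measures are placed relative to the diagonal $y_1=y_2$. We call the sequence $(\sigma_k)$ \emph{transversal} if there is a constant $D$ such that
\begin{equation}\label{E:transversal}
|\sigma_k|(\{y:\ y_1-y_2\in E\})\le D|E|\quad\text{for all $k$ and all Borel sets $E\subset\R^n$.}
\end{equation}

\begin{theorem}\label{T:range}
Let $m=2$, $a>n/2$, $1<p_1,p_2<\infty$ and $1/p=1/p_1+1/p_2$.

\noindent\textup{(i)} Assume~\eqref{E:decay}. Then $T$ and $M$ are bounded from $L^{p_1}(\R^n)\times L^{p_2}(\R^n)$ to $L^p(\R^n)$ provided that
\begin{equation}\label{E:range}
\frac1p<1+\Big(\frac an-\frac12\Big)\min\Big\{1,\frac2{p_1},\frac2{p_2}\Big\}.
\end{equation}
If $(\sigma_k)$ is transversal, then condition~\eqref{E:range} can be omitted.

\noindent\textup{(ii)} If the left-hand side of~\eqref{E:range} is strictly larger than the right-hand side, then there is $\sigma\in L^1(\R^{2n})$, supported in the unit ball, with $\int\sigma=0$ and $\|\sigma\|_{(a)}<\infty$, such that neither $T_\sigma$ nor $M_\sigma$ is bounded from $L^{p_1}(\R^n)\times L^{p_2}(\R^n)$ to $L^{p,\infty}(\R^n)$.
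\end{theorem}

Thus, as $a$ decreases to $n/2$, the range of boundedness shrinks to the Banach range, and once $a<n/2$ it is empty.

For positive measures and any $a>0$, the operator $M$ is bounded when $p>1$, by H\"older's inequality and the linear theory applied to the marginals. If the measures are also transversal, each single average is bounded for all $p_1,p_2\ge1$. Even so, the threshold $n/2$ reappears as soon as $p<1$.

\begin{theorem}\label{T:positive}
Let $m=2$ and $0<a<n/2$. There exists a transversal sequence of probability measures on the unit ball of $\R^{2n}$ which satisfies~\eqref{E:decay} and for which $M$ is not bounded from $L^{p_1}(\R^n)\times L^{p_2}(\R^n)$ to $L^{p,\infty}(\R^n)$ for any $1\le p_1,p_2<\infty$ with $1/p=1/p_1+1/p_2>1$.
\end{theorem}

Let us explain the mechanism behind Theorem~\ref{T:main}. We look for oscillating inputs whose product $f_1(x-y_1)f_2(x-y_2)$ stays correlated with the measure. If the measures may be complex and may depend on $k$, quadratic phases along a line will do. Such measures, however, must be retuned at each scale, and their total variations have no decay. A different resonance occurs on the curve $e^{-y_1}+e^{-y_2}=1$, where $f(x)=\exp(i\lambda e^x)$ satisfies $f(x-y_1)f(x-y_2)=f(x)$; degeneracies of this kind appear in the work of Christ and Zhou~\cite{CZ}. This identity is lost when the curve is dilated. We therefore replace $e$ by a generator $\gamma$ of the multiplicative group of a finite field of characteristic two. There squaring is additive, and so
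\[
\gamma^{-y_1}+\gamma^{-y_2}=1\quad\text{implies}\quad\gamma^{-2^ky_1}+\gamma^{-2^ky_2}=1\quad\text{for all }k\ge0.
\]
One pair of inputs then resonates with one measure at arbitrarily many scales, while Gauss sums provide the Fourier decay. The same identity underlies Ledrappier's example in ergodic theory~\cite{Le}, and our inputs are built from maximal length shift register sequences~\cite{Go}.

The proof of Theorem~\ref{T:range}(i) relies on known techniques. We use the decomposition of~\cite{DR}, and shifted square and maximal functions as in~\cite{Mu,DS}. To pass below $L^1$, we prove endpoint estimates with controlled growth by a Calder\'on--Zygmund decomposition and interpolate them with decaying estimates. This step, including the use of transversality to the diagonal, follows~\cite{CZ,HLS}.

We do not treat the case $a=(m-1)n/2$ or the case of equality in~\eqref{E:range}. Also, the kernel in Theorem~\ref{T:main} changes sign, and the measures in Theorem~\ref{T:positive} depend on $k$. We do not know whether Theorem~\ref{T:positive} holds with a constant sequence.

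\medskip
Theorem~\ref{T:main} is reduced to a discrete statement in Section~\ref{S:overview} and proved in Section~\ref{S:arithmetic}. Sections~\ref{S:pieces}--\ref{S:counterexample} contain the proof of Theorem~\ref{T:range}, and Section~\ref{S:positive} that of Theorem~\ref{T:positive}.

\subsection*{Notation}
We write $X\lesssim Y$ if $X\le CY$, where $C$ may depend on $m$, $n$, $a$, the exponents and the constants in~\eqref{E:decay} and~\eqref{E:transversal}. Further dependence is shown by subscripts, and $X\approx Y$ means $X\lesssim Y\lesssim X$. We abbreviate $\|\cdot\|_{L^p}$ to $\|\cdot\|_p$. The Hardy--Littlewood maximal operator is denoted by $\HL$. For a finitely supported function $W$ on $\Z^d$, we put $\wh W(\xi)=\sum_zW(z)e^{-2\pi iz\cdot\xi}$, $\xi\in\R^d$.

\section{Proof of Theorem~\ref{T:main}: Overview}\label{S:overview}

Let $X$ be the Banach space of real functions $\sigma\in L^1(\R^{mn})$ which vanish outside the unit ball and satisfy $\int\sigma=0$ and $\|\sigma\|_{(a)}<\infty$. By the next lemma, it is enough to find kernels of bounded norm in $X$ whose operators are large.

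\begin{lemma}\label{L:Baire}
Let $0<p<\infty$ and $\mathcal N(\sigma)=\sup c\,\|T_\sigma(f_1,\dots,f_m)\|_{L^{p,\infty}(E)}$, where the supremum runs over a fixed collection of tuples $(c,E,f_1,\dots,f_m)$ with $c>0$, $E\subset\R^n$ measurable and $f_i\in C_c^\infty(\R^n)$. If $\mathcal N$ is unbounded on the unit ball of $X$, then $\mathcal N=\infty$ on a dense $G_\delta$ subset of $X$. The same is true with $M_\sigma$ in place of $T_\sigma$.
\end{lemma}

\begin{proof}
Since $|\wh\sigma(\xi)|\lesssim\|\sigma\|_{(a)}\min\{|\xi|,|\xi|^{-a}\}$, we have
\[
\sum_k|A_k[\sigma](f_1,\dots,f_m)(x)|\lesssim\|\sigma\|_{(a)}\prod_i\|\wh f_i\|_1.
\]
By the Fatou property of $L^{p,\infty}$, the sets $\{\mathcal N\le C\}$ are closed. If one of them contained a ball, homogeneity and the quasi-triangle inequality would show that $\mathcal N$ is bounded on the unit ball. Hence they are nowhere dense, and Baire's theorem applies.
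\end{proof}

We build kernels from weights on the lattice. Fix an integer $K\ge1$ and set
\[
\delta=2^{-K}/100,\qquad\tau=(10\delta,0,\dots,0)\in\R^n.
\]
Let $\beta$ be a smooth probability density on $\R^{mn}$ supported in $\{|y|\le2^{-K}\delta\}$. For a finitely supported real function $W$ on $\Z^{mn}$, define
\[
\kappa_W(y)=\sum_{z}W(z)\big[\beta\big(y-z-(\tau,\dots,\tau)\big)-\beta(y-z)\big].
\]
Suppose that $W$ is supported in $\{|z|\lesssim N\}$. For a suitable integer $k_0$ with $2^{k_0}\approx N$, the function $\sigma_W(y)=2^{k_0mn}\kappa_W(2^{k_0}y)$ belongs to $X$, and
\begin{equation}\label{E:norm}
A_{k+k_0}[\sigma_W]=A_k[\kappa_W],\qquad\|\sigma_W\|_{(a)}\le2\|W\|_{\ell^1}+C_KN^a\|\wh W\|_\infty.
\end{equation}
We also fix a smooth function $0\le\theta\le1$ on $\R^n$ with $\theta(x)=1$ for $|x|\le2$ and $\theta(x)=0$ for $|x|\ge3$. For a finitely supported function $G$ on $\Z^n$, let
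\[
G^\sharp(x)=\sum_{v}G(v)\,\theta\Big(\frac{x-v}{\delta}\Big).
\]

\begin{lemma}\label{L:transfer}
Assume that $|G_1|,\dots,|G_m|\le1$, and write $F_k=A_k[\kappa_W](G_1^\sharp,\dots,G_m^\sharp)$. If $0\le k<K$, $v\in\Z^n$ and $|x-v|\le\delta$, then
\begin{equation}\label{E:transfer}
F_k(x+2^k\tau)=-F_k(x)=\sum_zW(z)\prod_{i=1}^mG_i(v-2^kz_i).
\end{equation}
If $k<0$, then $\|F_k\|_\infty\lesssim2^k\|W\|_{\ell^1}$.
\end{lemma}

\begin{proof}
We have $F_k(x)=U_k(x-2^k\tau)-U_k(x)$, where
\[
U_k(x)=\sum_zW(z)\int\prod_{i=1}^mG_i^\sharp(x-2^kz_i-2^ky_i)\,\beta(y)\,dy.
\]
Let $0\le k<K$. Then $2^kz_i\in\Z^n$ and $|2^ky_i|\le\delta$. Hence $U_k(x)$ equals the right-hand side of~\eqref{E:transfer} if $|x-v|\le\delta$, and $U_k(x)=0$ if $\dist(x,\Z^n)\ge4\delta$. As $10\delta\le|2^k\tau|\le1/20$, this gives~\eqref{E:transfer}. For every $k$, the function $U_k$ is Lipschitz with constant $O(\|W\|_{\ell^1}/\delta)$, which gives the second claim.
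\end{proof}

The following proposition supplies the weights. Its essential feature is that the right-hand side of~\eqref{E:resonance} does not depend on $k$.

\begin{prop}\label{P:weights}
Let $N=2^b-1$ with $b\ge2$. There are a real function $W$ supported in $\{1,\dots,N\}^{mn}$ and functions $E:\Z^n\to\{-1,1\}$ and $c:\Z^n\to\R$, with $|c|\ge2^{-n}$, such that
\begin{equation}\label{E:resonance}
\sum_zW(z)\prod_{i=1}^mE(v-2^kz_i)=c(v)\quad\text{for all }v\in\Z^n,\ k\ge0.
\end{equation}
Moreover, denoting by $z_{1,1}$ the first coordinate of $z_1$, we have
\begin{equation}\label{E:weights}
\sup_t\sum_{z:\,z_{1,1}=t}|W(z)|\lesssim\frac1N,\qquad\|\wh W\|_\infty\lesssim N^{-(m-1)n/2}(\log N)^{mn}.
\end{equation}
\end{prop}

\section{Proof of Theorem~\ref{T:main}: Arithmetic construction}\label{S:arithmetic}

Let $q=2^b$ and $N=q-1$. Let $\F$ be the field with $q$ elements, $\gamma$ a generator of $\F^\times$, and $\psi:\F\to\{-1,1\}$ a nontrivial additive character. We write $\Z_N=\Z/N\Z$ and set
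\[
e(v)=\psi(\gamma^v),\qquad S=\{z\in\Z_N^m:\ \gamma^{-z_1}+\dots+\gamma^{-z_m}=1\}.
\]

\begin{lemma}\label{L:S}
We have $N^{m-2}(N-1)\le|S|\le N^{m-1}$, and at most $N^{m-2}$ points of $S$ share a given first coordinate. For every nonzero $t\in\Z_N^m$,
\begin{equation}\label{E:Jacobi}
\Big|\sum_{z\in S}e^{-2\pi it\cdot z/N}\Big|\le q^{(m-1)/2}.
\end{equation}
\end{lemma}

\begin{proof}
The coordinates $z_1,\dots,z_{m-1}$ determine $z_m$. Once $z_1,\dots,z_{m-2}$ are fixed, a solution $z_m$ exists for all but at most one value of $z_{m-1}$. This proves the counting statements.

The sum $\sum_{v\in\Z_N}\psi(u\gamma^v)$ equals $q-1$ if $u=0$ and $-1$ otherwise. Taking $u=1+\sum_i\gamma^{-z_i}$ and recalling that $\F$ has characteristic two, we get
\[
q\mathbf 1_S(z)-1=\sum_{v\in\Z_N}e(v)\prod_{i=1}^me(v-z_i).
\]
Multiply by $e^{-2\pi it\cdot z/N}$ and sum over $z\in\Z_N^m$. The constant term drops out, and the right-hand side becomes a product of $m+1$ Gauss sums $\sum_v\psi(\gamma^v)e^{2\pi isv/N}$. Each of them has modulus $\sqrt q$ or $1$, and~\eqref{E:Jacobi} follows.
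\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:weights}]
First let $n=1$. Identify $\Z_N$ with $\{1,\dots,N\}$, and put $w=\mathbf 1_S/|S|-N^{-m}$ on $\{1,\dots,N\}^m$. For $z\in S$ and $k\ge0$,
\[
\prod_{i=1}^me(v-2^kz_i)=\psi\Big(\gamma^v\Big(\sum_{i=1}^m\gamma^{-z_i}\Big)^{2^k}\Big)=e(v).
\]
Since $N$ is odd, we also have $\sum_{z_i=1}^Ne(v-2^kz_i)=-1$. Therefore~\eqref{E:resonance} holds for $W=w$ and $E=e$, with $c(v)=e(v)-(-N)^{-m}$.

The first estimate in~\eqref{E:weights} follows from Lemma~\ref{L:S}. The same lemma shows that $|\wh w(t/N)|\lesssim N^{-(m-1)/2}$ for all $t\in\Z^m$, since $\wh w(0)=0$. By Fourier inversion on $\Z_N^m$,
\[
|\wh w(\xi)|\le\sum_{t\in\Z_N^m}|\wh w(t/N)|\prod_{i=1}^m\Big|\frac1N\sum_{z_i=1}^Ne^{2\pi iz_i(t_i/N-\xi_i)}\Big|\lesssim N^{-(m-1)/2}(\log N)^m.
\]
For general $n$, take $W(z)=\prod_{\nu=1}^nw(z_{1,\nu},\dots,z_{m,\nu})$ and $E(v)=\prod_{\nu=1}^ne(v_\nu)$. All the sums in question then factor over $\nu$.
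\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $K$ be large and take $W$ and $E$ from Proposition~\ref{P:weights}. Since $a<(m-1)n/2$, estimates~\eqref{E:norm} and~\eqref{E:weights} allow us to choose $N$, depending on $K$, so that $\|\sigma_W\|_{(a)}\lesssim1$. The implicit constants in this proof are independent of $K$ and $N$.

Put $L=2^KN$, let $G$ be the restriction of $E$ to $\{|v|_\infty\le2L\}$, and set
\[
f=G^\sharp,\qquad F_k=A_k[\kappa_W](f,\dots,f),\qquad Y=\bigcup_{v\in\Z^n,\ |v|_\infty\le L}\{x:\ |x-v|\le\delta\}.
\]
Then $|f|\le1$, $Y\subset\supp f$ and $|Y|\approx|\supp f|$.

Let $x\in Y$, and let $v$ be the nearest lattice point. If $0\le k<K$, then all the points $v-2^kz_i$ in~\eqref{E:transfer} lie in $\{|\cdot|_\infty\le2L\}$. Hence, by~\eqref{E:resonance},
\begin{equation}\label{E:middle}
F_k(x+2^k\tau)=-F_k(x)=c(v),\qquad0\le k<K.
\end{equation}
If $k\ge K$, then the support of $f$ forces $z_{1,1}\lesssim2^{-k}L$ for every $z$ contributing to $F_k(x)$. As $z_{1,1}\ge1$, estimate~\eqref{E:weights} gives $|F_k(x)|\lesssim2^{-k}L/N=2^{K-k}$. If $k<0$, then $|F_k(x)|\lesssim2^k$ by Lemma~\ref{L:transfer}. Summing over $k$, we obtain $T_{\sigma_W}(f,\dots,f)(x)=-Kc(v)+O(1)$, and so
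\begin{equation}\label{E:T-large}
|T_{\sigma_W}(f,\dots,f)|\gtrsim K\quad\text{on }Y.
\end{equation}
The sets $Y+2^k\tau$, $0\le k<K$, are disjoint, so~\eqref{E:middle} also yields
\begin{equation}\label{E:M-large}
|\{M_{\sigma_W}(f,\dots,f)\ge2^{-n}\}|\gtrsim K|\supp f|.
\end{equation}

Consider the functionals
\[
\mathcal N_0(\sigma)=\sup_f\frac{\|T_\sigma(f,\dots,f)\|_{L^{1/m,\infty}(\supp f)}}{|\supp f|^m},\qquad
\mathcal N_l(\sigma)=\sup_f\frac{\|M_\sigma(f,\dots,f)\|_{L^{l,\infty}(\R^n)}}{|\supp f|^{1/l}},
\]
where $l=1,2,\dots$ and $f$ runs over the nonzero functions in $C_c^\infty(\R^n)$ with $|f|\le1$. By~\eqref{E:T-large} and~\eqref{E:M-large}, each of them is unbounded on the unit ball of $X$. Lemma~\ref{L:Baire} and Baire's theorem give one $\sigma\in X$ at which all of them are infinite.

Let the exponents be as in the theorem. A weak-type bound for $T_\sigma$ would imply $\mathcal N_0(\sigma)<\infty$, because $p\ge1/m$. A weak-type bound for $M_\sigma$ would imply $\mathcal N_l(\sigma)<\infty$ for $l\ge p$, because $M_\sigma(f,\dots,f)\le\|\sigma\|_1$. Hence neither bound holds.
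\end{proof}

\section{Proof of Theorem~\ref{T:range}: Decomposition of the kernel}\label{S:pieces}

From now on $m=2$. We say that a bilinear operator is bounded, or of weak type, \emph{at the point} $(1/p_1,1/p_2)$ if it maps $L^{p_1}\times L^{p_2}$ into $L^p$, or into $L^{p,\infty}$, where $1/p=1/p_1+1/p_2$. We use two known results. The first is a case of the Coifman--Meyer multiplier theorem.

\begin{citedprop}[\cite{CM,GT,KS}]\label{P:CM}
Let $(\rho_k)$ be a bounded family in the Schwartz space on $\R^{2n}$ with $\int\rho_k=0$. Then $\sum_kA_k[\rho_k]$ is bounded at every point of $(0,1)^2$, with norm controlled by the suprema over $k$ of finitely many Schwartz seminorms of $\rho_k$.
\end{citedprop}

\begin{citedprop}[\cite{GLLZ}]\label{P:interpolation}
Let $P_0,P_1,P_2\in(0,1]^2$ be non-collinear, and let a bilinear operator be of weak type at $P_i$ with norm at most $B_i$. If $\theta_i>0$ and $\sum\theta_i=1$, then the operator is bounded at $\sum\theta_iP_i$ with norm at most $C\prod B_i^{\theta_i}$, where $C$ depends only on the $P_i$ and $\theta_i$.
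\end{citedprop}

It suffices to prove part (i) for $T$, with a bound depending on the sequence only through the constants in~\eqref{E:decay} and, when it is assumed,~\eqref{E:transversal}. Indeed, let $\phi$ be a smooth probability density supported in the unit ball, and put $\sigma_k'=\sigma_k-\wh\sigma_k(0)\phi$. Then
\[
M(f_1,f_2)\lesssim\HL f_1\,\HL f_2+\Big(\sum_k|A_k[\sigma_k'](f_1,f_2)|^2\Big)^{1/2},
\]
and Khintchine's inequality reduces the last term to the operators $T$ for the sequences $(\pm\sigma_k')$. By Fatou's lemma, we may also assume that only finitely many $\sigma_k$ are nonzero.

Let $(\Phi_j)_{j\ge0}$ be a standard inhomogeneous Littlewood--Paley family on $\R^{2n}$, so that $\sum_j\wh\Phi_j=1$ and, for $j\ge1$, $\wh\Phi_j$ is supported in $\{2^{j-1}\le|\xi|\le2^{j+1}\}$. Fix a smooth function $\chi\ge0$ which equals $1$ for $|y|\le2$ and vanishes for $|y|\ge3$. For $j\ge1$, write
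\[
\sigma_k*\Phi_j=\kappa_k^j+\rho_k^j,\qquad\kappa_k^j=\chi\cdot(\sigma_k*\Phi_j-c_k^j),
\]
where the constant $c_k^j$ is chosen so that $\int\kappa_k^j=0$. Then $\int\rho_k^j=0$. Because $\sigma_k$ is supported in the unit ball, $c_k^j$ and every Schwartz seminorm of $\rho_k^j$ are $O_L(2^{-jL})$ for all $L$. Consequently,
\begin{equation}\label{E:kappa}
\|\kappa_k^j\|_1\lesssim1,\qquad\|\nabla\kappa_k^j\|_\infty\lesssim2^{j(2n+1)},\qquad|\wh{\kappa_k^j}(\xi)|\lesssim_L2^{-ja}(1+2^{-j}|\xi|)^{-L}.
\end{equation}
Set $T^j=\sum_kA_k[\kappa_k^j]$. Proposition~\ref{P:CM} applies to $T-\sum_{j\ge1}T^j$. It therefore remains to show that the norm of $T^j$ at $(1/p_1,1/p_2)$ decays geometrically in $j$. We begin with a single scale.

\begin{lemma}\label{L:single}
Let $A=A_0[\kappa_k^j]$ and $2\le r<\infty$. Then
\[
\|A\|_{L^2\times L^2\to L^2}\lesssim2^{j(\frac n2-a)},\quad
\|A\|_{L^1\times L^r\to L^1}\lesssim2^{j(n-a)},\quad
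\|A\|_{L^1\times L^1\to L^1}\lesssim2^{j(\frac{3n}2-a)}.
\]
If~\eqref{E:transversal} holds, then $\|A\|_{L^1\times L^s\to L^1}\lesssim1$ for all $1\le s<\infty$.
\end{lemma}

\begin{proof}
Put $\omega(\xi)=(1+2^{-j}|\xi|)^{-n-1}$ on $\R^n$, and let $1\le r_1,r_2\le2$. By~\eqref{E:kappa}, Plancherel's theorem and the inequalities of Young, H\"older and Hausdorff--Young,
\[
\|A(f_1,f_2)\|_2\lesssim2^{-ja}\|\omega\wh f_1\|_1\|\omega\wh f_2\|_2\lesssim2^{-ja}2^{jn(\frac1{r_1}+\frac1{r_2}-\frac12)}\|f_1\|_{r_1}\|f_2\|_{r_2}.
\]
This contains the first estimate. For those with $f_1\in L^1$, we may assume that $f_1$ is supported in a unit cube. Then the output and the relevant part of $f_2$ are supported in a cube of bounded size, and H\"older's inequality gives the second and third estimates.

Under~\eqref{E:transversal}, for every $u\in\R^n$ we have
\[
\int|\sigma_k*\Phi_j(x,x-u)|\,dx\lesssim\int\frac{2^{jn}\,d|\sigma_k|(y)}{(1+2^j|y_1-y_2-u|)^{n+1}}\lesssim1.
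\]
The same bound follows for $\kappa_k^j$. This proves the last claim for $s=1$, and the other cases follow by localization as before.
\end{proof}

\begin{prop}\label{P:Banach}
Let $1<p_1,p_2,p_3<\infty$ satisfy $\sum_i1/p_i=1$. Then the norm of $T^j$ at $(1/p_1,1/p_2)$ is $O(j^2)$. If $p_1,p_2,p_3>2$, it is $O(2^{j(n/2-a)})$.
\end{prop}

\begin{proof}
Write $\Lambda_k[\kappa](f_1,f_2,f_3)=\int A_k[\kappa](f_1,f_2)f_3$. By Proposition~\ref{P:CM}, it suffices to estimate $\sum_k\Lambda_k[\sigma_k*\Phi_j](f_1,f_2,f_3)$. In the $k$-th term, the three frequencies add up to zero and have size at most $2^{j-k+2}$, and at least two of them have size at least $2^{j-k-3}$.

Let $P_l$ be the dyadic dilates of a smooth Fourier multiplier, with symbols equal to $1$ for $|\xi|\le2^l$ and to $0$ for $|\xi|\ge2^{l+1}$. Put $H_k=P_{j-k+2}-P_{j-k-5}$. The form then splits into four sums
\[
\sum_k\Lambda_k[\kappa_k^j+\rho_k^j](F_{1,k},F_{2,k},F_{3,k}).
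\]
In each of them, $F_{i,k}=H_kf_i$ for two indices $i$, while for the remaining index $F_{i,k}$ is $H_kf_i$ or $P_{j-k-5}f_i$. We measure the first two sequences in $\ell^2$ and the remaining one in $\ell^\infty$. Since $|A_k[\rho_k^j](F,F')|\lesssim_L2^{-jL}\HL F\,\HL F'$, the Fefferman--Stein and Littlewood--Paley inequalities show that the terms with $\rho_k^j$ are negligible.

For the first claim, use~\eqref{E:kappa} to choose $|y^k|\le3$ such that
\[
|\Lambda_k[\kappa_k^j](F_{1,k},F_{2,k},F_{3,k})|\lesssim\int|F_{1,k}(x-2^ky_1^k)F_{2,k}(x-2^ky_2^k)F_{3,k}(x)|\,dx.
\]
The shifted functions are convolutions of $f_i$ with kernels $\phi_l(x)=2^{ln}\phi(2^lx-u_l)$, where $l=j-k$, $\phi$ is a fixed Schwartz function and $|u_l|\le3\cdot2^j$. These kernels satisfy
\[
\sum_l\int_{|x|>2|h|}|\phi_l(x-h)-\phi_l(x)|\,dx\lesssim\sum_l\min\Big\{2^l|h|,\,1,\,\frac{2^j}{2^l|h|}\Big\}\lesssim j.
\]
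The $\ell^2$-valued operators are bounded on $L^2$, and the $\ell^\infty$-valued ones on $L^\infty$, uniformly in the shifts. By the vector-valued Calder\'on--Zygmund theorem~\cite[Section 5.6]{G}, their norms on $L^{p_i}$ are $O(j)$. H\"older's inequality gives the first claim.

For the second claim, split $\R^n$ into cubes of side $2^k$ and apply the first estimate of Lemma~\ref{L:single}, rescaled, on each of them. This gives
\[
|\Lambda_k[\kappa_k^j](F_{1,k},F_{2,k},F_{3,k})|\lesssim2^{j(\frac n2-a)}\int\prod_{i=1}^3\big(\mathcal E_k|F_{i,k}|^2\big)^{1/2},
\]
where $\mathcal E_kg(x)$ is the mean of $g$ over the ball of radius $C2^k$ centered at $x$. For $g\ge0$,
\[
\int\sum_k\big(\mathcal E_k|H_kf_i|^2\big)g\le\int\sum_k|H_kf_i|^2\,\HL g.
\]
Since $p_i>2$, duality shows that $\|(\sum_k\mathcal E_k|H_kf_i|^2)^{1/2}\|_{p_i}\lesssim\|f_i\|_{p_i}$. The remaining factor is at most $C(\HL[(\HL f_i)^2])^{1/2}$, which obeys the same bound. We conclude by H\"older's inequality.
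\end{proof}

\section{Proof of Theorem~\ref{T:range}: Endpoint estimates and interpolation}\label{S:endpoint}

The next proposition replaces the exponent of one input by $1$ at the cost of a factor $j$. By symmetry, it applies to either input.

\begin{prop}\label{P:CZ}
Let $1<s<\infty$, $1\le r<\infty$ and $B\ge2^{-ja}$. Suppose that $T^j$ is of weak type at $(1/s,1/r)$ with norm $O(B)$, and that $\|A_0[\kappa_k^j]\|_{L^1\times L^r\to L^1}\lesssim B$ for all $k$. Then $T^j$ is of weak type at $(1,1/r)$ with norm $O(jB)$.
\end{prop}

\begin{proof}
Assume that $\|f_1\|_1=\|f_2\|_r=1$. Given $\lambda>0$, define $h$ by $\lambda=jBh^{1+1/r}$. We have to show that $|\{|T^j(f_1,f_2)|>\lambda\}|\lesssim1/h$.

Let $f_1=g+\sum_Qb_Q$ be the Calder\'on--Zygmund decomposition at height $h$. Thus $b_Q$ has mean zero and is supported in a cube $Q$ of side $\ell(Q)$, and
\[
\sum_Q|Q|\le1/h,\qquad\sum_Q\|b_Q\|_1\le2,\qquad\|g\|_s\lesssim h^{1-1/s}.
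\]
With $1/u=1/s+1/r$, the first hypothesis gives
\[
|\{|T^j(g,f_2)|>\lambda/2\}|\lesssim\big(Bh^{1-1/s}/\lambda\big)^u\le1/h.
\]

The set $Z=\{\HL(|f_2|^r)>h\}\cup\bigcup_Q10Q$ has measure $O(1/h)$. Suppose that $A_k[\kappa_k^j](b_Q,f_2)$ does not vanish identically outside $Z$. Then $2^k>\ell(Q)$. This function is supported in a ball of radius $C2^k$ around $Q$, and it depends only on the values of $f_2$ in that ball. Since the ball meets the complement of $Z$, the mean of $|f_2|^r$ over it is $O(h)$. We can now use either the second hypothesis, rescaled, or the cancellation of $b_Q$ and the gradient bound in~\eqref{E:kappa}. We get
\[
\|A_k[\kappa_k^j](b_Q,f_2)\|_1\lesssim h^{1/r}\|b_Q\|_1\min\{B,\,2^{j(2n+1)}2^{-k}\ell(Q)\}.
\]
As $B\ge2^{-ja}$, the sum of the minima over $2^k>\ell(Q)$ is $O(jB)$. Therefore
\[
\int_{\R^n\setminus Z}\Big|T^j\Big(\sum_Qb_Q,f_2\Big)\Big|\lesssim jBh^{1/r}=\lambda/h,
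\]
and Chebyshev's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:range}, part \textup{(i)}]
Given $2<r<\infty$, choose $s>2$ with $1/s+1/r>1/2$. By Lemma~\ref{L:single} and Propositions~\ref{P:Banach} and~\ref{P:CZ}, the operator $T^j$ is of weak type at $(1,1/r)$ and $(1/r,1)$ with norm $O(j2^{j(n-a)})$. Applying Proposition~\ref{P:CZ} once more, starting from $(1/3,1)$, we obtain weak type at $(1,1)$ with norm $O(j2^{j(3n/2-a)})$. In the transversal case, the same two steps give $O(j)$ and $O(j^2)$.

Call a number $e$ \emph{admissible} at $P\in[0,1]^2$ if, for each $\varepsilon>0$, there is a point of $(0,1]^2$ within distance $\varepsilon$ of $P$ at which $T^j$ has weak-type norm $O_\varepsilon(2^{j(e+\varepsilon)})$. We have found the following admissible values:
\[
\begin{array}{c|c|c|c|c}
P&(0,0),\ (1,0),\ (0,1)&(\frac12,\frac12)&(1,\frac12),\ (\frac12,1)&(1,1)\\[2pt]\hline
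e&0&\frac n2-a&n-a&\frac{3n}2-a
\end{array}
\]
Take a triangle with vertices among these points, and extend the values at its vertices affinely. Applying Proposition~\ref{P:interpolation} with slightly perturbed vertices, we see that the norm of $T^j$ decays geometrically at each interior point where the extension is negative.

Denote the coordinates by $(t_1,t_2)$. On the triangle with vertices $(0,0)$, $(1,0)$, $(\frac12,\frac12)$, the extension is negative throughout the interior. On the triangle with vertices $(1,0)$, $(\frac12,\frac12)$, $(1,\frac12)$, it equals
\[
n(t_1+t_2-1)-(2a-n)t_2.
\]
On the triangle with vertices $(\frac12,\frac12)$, $(1,\frac12)$, $(1,1)$, it equals
\[
n(t_1+t_2-1)-(a-n/2).
\]
These triangles and their reflections in the line $t_1=t_2$ cover the unit square. We thus have geometric decay at every point satisfying~\eqref{E:range} which does not lie on an edge. Since~\eqref{E:range} is an open condition, the points on the edges are covered by another application of Proposition~\ref{P:interpolation}.

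In the transversal case, $0$ is admissible at all four corners of the square. We use the four triangles spanned by $(\frac12,\frac12)$ and a side of the square, and obtain geometric decay on all of $(0,1)^2$. In both cases we sum over $j$, using the subadditivity of $\|\cdot\|_p^{\min\{1,p\}}$.
\end{proof}

\section{Proof of Theorem~\ref{T:range}: Counterexample}\label{S:counterexample}

\begin{proof}[Proof of Theorem~\ref{T:range}, part \textup{(ii)}]
We use the construction of Section~\ref{S:overview} with $K=1$. Let $N$ be large, $1\le L\le N$ and $c>0$. Tensor products of Rudin--Shapiro sequences~\cite{Ru} provide signs $\varepsilon$ on $V=\{2N+1,\dots,3N\}^n$ and $\varepsilon'$ on $\{1,\dots,L\}^n$ which, extended by zero, satisfy $\|\wh\varepsilon\|_\infty\lesssim N^{n/2}$ and $\|\wh{\varepsilon'}\|_\infty\lesssim L^{n/2}$. Put
\[
W(z_1,z_2)=c\,\varepsilon(z_1)\varepsilon'(z_1-z_2),\qquad f_1=\mathbf 1_{\{0\}}^\sharp,\qquad f_2=(\varepsilon')^\sharp.
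\]
By~\eqref{E:norm},
\begin{equation}\label{E:c}
\|\sigma_W\|_{(a)}\lesssim c(NL)^n+cN^a(NL)^{n/2}.
\end{equation}

Let $\dist(x,V)\le\delta$. Lemma~\ref{L:transfer} gives $|A_0[\kappa_W](f_1,f_2)(x)|=cL^n$. On the support of $A_k[\kappa_W](f_1,f_2)$, the first coordinate is within $3\delta$ of the interval $2^k[2N,3N+1]$. Hence the terms with $k\ne0$ vanish at $x$. Since $\|f_1\|_{p_1}\approx1$ and $\|f_2\|_{p_2}\approx L^{n/p_2}$, the weak-type norms of both $T_{\sigma_W}$ and $M_{\sigma_W}$ are at least a multiple of
\begin{equation}\label{E:ratio}
cL^{n-n/p_2}N^{n/p}.
\end{equation}

If $1/p>1/2+a/n$, take $L=1$ and $c=N^{-n/2-a}$. Otherwise we may assume, by symmetry, that $1/p-1>(2a/n-1)/p_2$. This forces $a<n$, because $1/p-1<1/p_2$, and we take $L=\lceil N^{2a/n-1}\rceil$ and $c=(NL)^{-n}$. In both cases~\eqref{E:c} stays bounded as $N\to\infty$, while~\eqref{E:ratio} tends to infinity. Lemma~\ref{L:Baire} now gives the required $\sigma$.
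\end{proof}

\section{Proof of Theorem~\ref{T:positive}}\label{S:positive}

\begin{proof}[Proof of Theorem~\ref{T:positive}]
Let $K$ be a power of two. We construct $K$ probability measures, at consecutive and arbitrarily large scales, which satisfy~\eqref{E:decay} and~\eqref{E:transversal} uniformly in $K$, and whose maximal operator has weak-type norm at least a multiple of $K^{1/p-1}$. The theorem follows by placing these blocks, for $K=2,4,8,\dots$, at disjoint ranges of scales and using a fixed smooth density at all other scales.

Let $B$ be a power of two, large in terms of $K$. We use the notation of Section~\ref{S:arithmetic} with $m=2$ and $q=B^n$. Define a homomorphism $u:\Z^n\to\F^\times$ by
\[
u(v)=\gamma^{v_1+Bv_2+\dots+B^{n-1}v_n}.
\]
On any discrete cube with $B$ points on a side, the exponent runs through $q$ consecutive integers. So $u$ takes each value in $\F^\times$ once or twice there. For $\lambda\in\F^\times$ and $z\in\Z^{2n}$, let
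\[
s_\lambda(z)=\begin{cases}q&\text{if }u(-z_1)+u(-z_2)=\lambda,\\0&\text{otherwise.}\end{cases}
\]
This is the pullback of a translate of $q\mathbf 1_S$. By Lemma~\ref{L:S},
\[
s_\lambda(z)=\sum_{\zeta\in\Gamma^2/\Z^{2n}}c_\zeta e^{2\pi i\zeta\cdot z},\qquad c_0\approx1,\qquad|c_\zeta|\lesssim q^{-1/2}\ \text{ for }\zeta\notin\Z^{2n},
\]
where $\Gamma=\Z^n+\Z\cdot N^{-1}(1,B,\dots,B^{n-1})$.

The lattice $\Gamma$ is $1/(2B)$-separated. Indeed, each $\zeta\in\Gamma$ satisfies $\zeta_{\nu+1}\equiv B\zeta_\nu\pmod1$, with indices read cyclically. If $|\zeta|_\infty<1/(2B)$, these congruences are equalities, so $\zeta=B^n\zeta$ and $\zeta=0$.

Fix nonnegative functions $\eta,\phi\in C_c^\infty(\R^{2n})$ with the following properties: $\sum_z\eta(y-z)=1$, $\eta(y)=1$ for $|y|_\infty\le1/4$, $\phi$ is supported in the unit ball, and $\phi(y)=1$ for $|y|\le1/2$. Let $2^{k_1}$ be a sufficiently large dimensional multiple of $B$. For $k_1\le k<k_1+K$, put $R=2^k$ and
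\[
\sigma_k(y)=C_k\,\phi(y)\sum_zs_{\lambda_k}(z)\,\eta(Ry-z).
\]
Here $\lambda_k\in\F^\times$ will be chosen below, and $C_k$ normalizes the integral to $1$.

We first verify~\eqref{E:decay}. Poisson summation gives
\[
\wh\sigma_k(\xi)=C_k\Big(c_0\wh\phi(\xi)+\sum_{\zeta\in\Gamma^2\setminus\Z^{2n}}c_\zeta\,\wh\eta(\zeta)\,\wh\phi(\xi-R\zeta)\Big).
\]
The points $R\zeta$ are $1/2$-separated. Taking $\xi=0$, we see that $C_k\approx1$. Since $|\xi|\le R(1+|\zeta|)(1+|\xi-R\zeta|)$, we also get
\[
\|\sigma_k\|_{(a)}\lesssim1+R^aq^{-1/2}\lesssim1+2^{Ka}B^{a-n/2}.
\]
As $a<n/2$, this is $O(1)$ for $B$ large.

Next we verify~\eqref{E:transversal}. For $t\in\R^n$, the integral $\int\sigma_k(y_1,y_1-t)\,dy_1$ is at most a multiple of $R^{-n}\sum s_{\lambda_k}(z)$, where the sum is over $|z_1|\lesssim R$ and $|z_1-z_2-Rt|\lesssim1$. For a fixed value of $z_1-z_2$, the equation
\[
u(-z_1)\big(1+u(z_1-z_2)\big)=\lambda_k
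\]
allows at most one value of $u(-z_1)$, and thus $O(R^n/q)$ points $z_1$. Hence the integral is $O(1)$.

It remains to choose the $\lambda_k$ and the inputs. Let $V$ be an additive subgroup of $\F$ of index $K$; we may assume $|V|\ge4$. For fixed $w\in\F^\times$ and uniformly random $\lambda\in\F^\times$, we have $\lambda w\in V$ with probability at least $1/(2K)$. Since $1-e^{-1/2}>1/3$, we can choose the $K$ elements $\lambda_k$ so that, for at least a third of all $w\in\F^\times$, some $\lambda_kw$ lies in $V$.

Let $L=2^{k_1+K}$. Fix a nonnegative $\varphi\in C_c^\infty(\R^n)$ with $\varphi(x)=1$ for $|x|_\infty\le1/2$, and set
\[
f(x)=\sum_{|v|_\infty\le2L}\mathbf 1_V(u(v))\,\varphi(x-v).
\]
Then $\|f\|_{p_i}\lesssim(L^n/K)^{1/p_i}$. Suppose that $|v|_\infty\le L$, $|x-v|_\infty\le1/4$ and $\lambda_kw\in V$, where $w=u(v)$. Using positivity and the equidistribution of $u$ on cubes, we obtain
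\begin{align*}
A_k[\sigma_k](f,f)(x)&\gtrsim R^{-2n}\sum_{|z|\le R/4}s_{\lambda_k}(z)\,\mathbf 1_V\big(wu(-z_1)\big)\mathbf 1_V\big(wu(-z_2)\big)\\
&\gtrsim\frac1q\,\#\{(w_1,w_2)\in(V\setminus\{0\})^2:\ w_1+w_2=\lambda_kw\}=\frac{|V|-2}q\ge\frac1{2K}.
\end{align*}
Thus $M(f,f)\gtrsim1/K$ on a set of measure at least a multiple of $L^n$. The weak-type norm of $M$ is therefore at least a multiple of $K^{1/p-1}$, as required.
\end{proof}

\end{document}
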